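# The Third Law of Thermodynamics for Quantum Anharmonic Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy per site of a quantum anharmonic crystal, with scalar displacements and harmonic nearest-neighbour coupling, tends to zero with the temperature. The thermodynamic limit is taken first. The result holds in every lattice dimension, for every mass and coupling strength, and for potentials with any number of wells and no symmetry. Critical points and points of phase coexistence are included. In dimension one we also allow vector displacements, rotors and finite spins with general symmetric interactions. As a consequence, the ground states have subextensive entanglement. The proof combines information inequalities for Euclidean Gibbs measures with the fact that such a measure is determined by its restriction to a half-space.

*Mathematics Subject Classification:* Primary 82B10; Secondary 82B20, 60K35.

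*Key words and phrases:* quantum anharmonic crystals; residual entropy; Euclidean Gibbs measures; reflection positivity; mutual information.

## 1. Introduction

**I. Problem, results and method.** This paper deals with the third law of thermodynamics for quantum lattice systems. In Planck's form, the law says that the entropy per site vanishes at absolute zero. It is often deduced from the uniqueness of the ground state. That argument sends the temperature to zero in a finite volume, whereas thermodynamics requires the opposite order of limits [Gr65, Le72, AL81]. What must be excluded is an exponentially large number of states whose excitation energy is negligible compared with the volume.

For Schrödinger operators the finite-volume ground state is unique, because tunnelling connects all configurations. Tunnelling is also expected to remove a macroscopic classical degeneracy [MS01]. However, the tunnelling amplitudes may be exponentially small in the volume, and the spectral gap closes at phase transitions. To our knowledge, the third law has therefore remained open even for the standard model of a ferroelectric quantum crystal with a general anharmonic potential.

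We prove it for this model in all dimensions, and for a much wider class of chains. We use the *Euclidean representation* [AH-K75, AKKR09], in which each site carries a loop in imaginary time. The argument has three steps.

1. Residual entropy forces the configurations at two distant times to share an extensive amount of information.
2. By reflection positivity, the loops on a lattice hyperplane reveal little about the configuration in an adjacent slab. The shared information therefore survives conditioning on these loops.
3. A Gibbs measure is determined by its restriction to a half-space. Given the loops on the hyperplane, the slab therefore forgets its past.

These statements are compatible only if the residual entropy is zero.

**II. Plan of the paper.** **Part I** (Sections 2–5) reduces the third law to a mixing property.

*Section 2* presents the models and Main Theorems I–III, and compares them with earlier work.

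*Section 3* introduces a common framework and the Euclidean Gibbs measures.

*Section 4* contains a priori estimates, uniform in volume and temperature.

*Section 5* proves the main theorems under a mixing Hypothesis **(H)**.

**Part II** (Sections 6 and 7) removes this hypothesis.

*Section 6* proves uniqueness of continuation from a half-space.

*Section 7* verifies **(H)** in all the cases needed.

# Part I: Entropy and information

## 2. Particular models and main results

### 2.1. Model I: anharmonic oscillators

Let $\Lambda_L=(\mathbb Z/L\mathbb Z)^d$, where $L\ge4$ is always even. All our Hamiltonians have the form
$$
H_L=\sum_{x\in\Lambda_L}h_x+\sum_{\langle x,y\rangle\subset\Lambda_L}W(q_x,q_y).\tag{2.1}
$$
Here $q_x$ lies in a single spin space $S$, the operator $h_x$ is a copy of a one-site operator $h$, and the second sum runs over nearest-neighbour bonds.

In *Model I* we take $S=\mathbb R^N$ and
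$$
h=-\frac1{2\mathfrak m}\Delta+V,\qquad W(q,q')=J|q-q'|^2,\qquad \mathfrak m,J>0 .
$$

**Assumption (V).** *The potential $V$ is continuous, and there are $\kappa>2$ and $c,C>0$ such that*
$$
c|q|^\kappa-C\le V(q)\le C(1+|q|^\kappa).
$$

For $N=1$ this includes every polynomial of even degree at least four with positive leading coefficient.

### 2.2. Definition of the third law

Let $E_L$ be the lowest eigenvalue of $H_L$. Let $\mathsf S_L(\beta)$ be the von Neumann entropy of the Gibbs state $e^{-\beta H_L}/\operatorname{Tr}e^{-\beta H_L}$.

**Definition 2.1.** *The system obeys the third law if*
$$
\lim_{\beta\to\infty}\ \limsup_{L\to\infty}\ L^{-d}\,\mathsf S_L(\beta)=0 .
$$

The function $\gamma_L(\beta):=\log\operatorname{Tr}e^{-\beta(H_L-E_L)}$ is nonnegative, convex and nonincreasing, and $\mathsf S_L=\gamma_L-\beta\gamma_L'$. Hence
$$
\gamma_L(\beta)\le \mathsf S_L(\beta)\le2\gamma_L(\beta/2),\tag{2.2}
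$$
so $\mathsf S_L$ may be replaced by $\gamma_L$ in the definition.

### 2.3. Statement of the main results

**Main Theorem I** (Scalar Crystals). *Model I with $N=1$ obeys the third law for all $d\ge1$, all $\mathfrak m,J>0$ and every $V$ satisfying* (V).

**Main Theorem II** (Vector Chains). *For $d=1$, the same is true for every $N\ge1$.*

**Corollary.** *In the situation of any of Main Theorems I–III:*

(i) *any density matrices $\rho_L$ with $\operatorname{Tr}\rho_LH_L\le E_L+o(L^d)$ have entropy $o(L^d)$;*

(ii) *in the ground state of $H_L$, the entanglement entropy between a rectangular box and its complement is $o(L^d)$, uniformly in the box.*

### 2.4. Models II and III: rotors and finite spins

In *Model II*, $S$ is a compact connected Riemannian manifold without boundary, and $h=-\frac1{2\mathfrak m}\Delta+V$ with $V$ smooth.

In *Model III*, $S$ is finite, and $h$ is an irreducible real symmetric matrix with nonpositive off-diagonal entries.

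In both models $W$ is a continuous symmetric function that distinguishes the spin values, in the following sense.

**Assumption (N).** *If $b\ne b'$, the function $W(\cdot,b)-W(\cdot,b')$ is not constant.*

We call Model III *monotone* if $S$ is totally ordered, $h$ is tridiagonal, and the quantities
$$
W(a,b)+W(a',b')-W(a,b')-W(a',b),\qquad a<a',\ b<b',\tag{2.3}
$$
are either all nonpositive or all nonnegative. We also call Model I with $N=1$ monotone.

**Main Theorem III** (Compact Spins). *Under* (N), *the third law holds*

(i) *for Models II and III when $d=1$;*

(ii) *for every monotone Model III in every dimension.*

**Remark 2.2.** (i) Part (ii) covers the Ising model
$$
J\sum_{\langle x,y\rangle}\sigma^3_x\sigma^3_y-B\sum_x\sigma^3_x-\Gamma\sum_x\sigma^1_x
$$
for all $J\neq0$, $B\in\mathbb R$ and $\Gamma>0$. Take $J>0$ and $B=2dJ$. At $\Gamma=0$, every configuration without two adjacent down spins is a ground state, so the residual entropy is at least $\frac12\log2$. The theorem shows that any transverse field removes all of it.

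(ii) A fixed finite cross-section can be absorbed into $S$ and $h$. The results for $d=1$ therefore apply to ladders and tubes, with arbitrary frustration inside the cross-section.

### 2.5. Comments on Main Theorems I–III

#### 2.5.1. Earlier work

**(i) General theory.** The role of the order of limits was discussed by Griffiths [Gr65] and Leggett [Le72]. Aizenman and Lieb [AL81] related the residual entropy of lattice systems to ground-state degeneracy and showed how boundary conditions enter. Radin [Ra89] proved the third law for generic classical lattice gases. A thermodynamic formulation is given in [WA09].

**(ii) Solvable models.** For harmonic crystals, and for the transverse-field Ising chain without longitudinal field [Pf70], the entropy can be computed.

**(iii) Expansions and correlation inequalities.** Anharmonic crystals are well understood for small mass [MVZ00, AKKR09]. Small quantum perturbations of classical systems with finitely many ground states and a Peierls condition are treated in [BKU96, DFF96].

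**(iv) Entanglement.** Bounds much stronger than part (ii) of the Corollary are known for gapped chains [Ha07] and under rapid decorrelation [AW24]. Garratt and Abanin [GA26] bound the entanglement of low-energy states by thermal entropies, and they assume a small zero-temperature entropy when evaluating these bounds. Our deduction of the Corollary is a simple instance of such a comparison.

#### 2.5.2. Comparison and scope

Our theorems require no small parameter, spectral gap, convexity, symmetry of $V$, or uniqueness of the phase. They give no rate of convergence. We do not settle the third law for non-monotone models in $d\ge2$, such as vector crystals, or for interactions of longer range.

Several of our tools are known. Lemma 4.1 is a chessboard estimate in the sense of [FILS78]. The passage from small relative entropy to the Gibbs property goes back to [LR69]. The description of Euclidean Gibbs measures by their Radon–Nikodym derivatives under shifts is developed in [AKPR06]; in Section 6 we use such local changes of a path to recover a measure from one of its marginals. The new ingredients are the inequalities of Section 5 and their combination with this recovery.

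## 3. A common framework

### 3.1. Properties of the interaction

Subtract from $h$ its lowest eigenvalue, and conjugate it by its positive normalized ground state $\psi$. Then $h\ge0$ acts in $L^2(S,\nu)$, where $\nu$ has density $\psi^2$, and $h1=0$. After adding a constant to $W$, all three models have the following properties.

**(A1)** The operator $e^{-th}$ has a continuous symmetric kernel $p_t$ with respect to $\nu$, and $0<c_t\le p_t\le C_t<\infty$ for each $t>0$.

**(A2)** $W\ge0$, and $\int e^{\theta W}\,d\nu^{\otimes2}<\infty$ for some $\theta>0$. We put $w:=\int W\,d\nu^{\otimes2}$.

**(A3)** In the monotone models, $p_t(a,b)\,p_t(a',b')\ge p_t(a,b')\,p_t(a',b)$ whenever $a<a'$ and $b<b'$.

For Models II and III, (A1) and (A2) follow from compactness and the positivity of $p_t$. For Model I, (A1) is the intrinsic ultracontractivity theorem of Davies and Simon [DS84]. Property (A2) then holds because $\psi$ has Gaussian decay, by comparison with a harmonic oscillator. Property (A3) is the Karlin–McGregor theorem for one-dimensional diffusions and birth–death chains [KM59].

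Let $P$ be the law of the stationary Markov process with kernel $p_t$. Its paths are right-continuous with left limits. We also write $P$ for independent copies of this process at several sites.

**Notation 3.1.** We write $\mathsf D(\cdot\,|\,\cdot)$ for relative entropy, $\mathsf H$ for Shannon entropy and $\mathsf I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information. We use their chain rules and the entropy inequality
$$
Q(F)\le\mathsf D(Q|Q')+\log Q'(e^F).\tag{3.1}
$$

### 3.2. Loop spaces and the transfer operator

Put $G=(\mathbb Z/L\mathbb Z)^{d-1}$, which is a single point if $d=1$. The sets $\{k\}\times G$ are the *layers* of the cylinder $\mathbb Z\times G$. *Even translations* are the translations of $G$ by vectors with even coordinates.

Let $P_\beta$ be the unnormalized measure on loops of length $\beta$ built from $p_t$. Its mass is $z(\beta)=\operatorname{Tr}e^{-\beta h}$. For families of loops $\omega,\omega'$ indexed by $G$, set
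$$
m_\beta(d\omega)=\exp\Big\{-\sum_{\langle u,v\rangle\subset G}\int_0^\beta W(\omega_u,\omega_v)\,dt\Big\}P_\beta^{\otimes G}(d\omega),
$$
$$
T(\omega,\omega')=\exp\Big\{-\sum_{u\in G}\int_0^\beta W(\omega_u,\omega'_u)\,dt\Big\}.
$$

The kernel $T$ is symmetric, with $0<T\le1$. It thus defines a self-adjoint Hilbert–Schmidt operator in $L^2(m_\beta)$. By Jentzsch's theorem, its norm $\lambda=\lambda(\beta)$ is a simple eigenvalue, and all other eigenvalues have smaller modulus. The normalized eigenfunction $\Psi$ is positive and bounded.

Let $H_K^{\rm o}$ and $H_K^{\rm c}$ be the Hamiltonians of $K$ consecutive layers with open and with periodically closed ends. For $H_K^{\rm c}$ we take $K\ge4$ even, so that $H_L^{\rm c}=H_L$. The Feynman–Kac formula gives
$$
\operatorname{Tr}e^{-\beta H^{\rm o}_K}=\langle1,T^{K-1}1\rangle\le z^{|G|}\lambda^{K-1},\qquad
\lambda^K\le\operatorname{Tr}e^{-\beta H^{\rm c}_K}=\operatorname{Tr}T^K\le z^{2|G|}\lambda^{K-2}.\tag{3.2}
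$$

Letting $K\to\infty$, we see that $\log\lambda(\beta)$ is convex and that $\beta^{-1}\log\lambda(\beta)$ is nonincreasing. Denote the limit of the latter as $\beta\to\infty$ by $-e_0$. The bound $\lambda\le z^{|G|}$ and the trial function $1$ give $0\le e_0\le dw|G|$. By (3.2), the lowest eigenvalues satisfy
$$
E_K^{\rm c}\le Ke_0,\qquad \liminf_{K\to\infty}E^{\rm c}_K/K\ge e_0,\qquad\liminf_{K\to\infty}E^{\rm o}_K/K\ge e_0 .\tag{3.3}
$$

Define
$$
g(\beta)=g_L(\beta):=\log\lambda(\beta)+\beta e_0,\qquad b(\beta):=\log z(\beta)+\beta dw .
$$
The function $g$ is nonnegative, convex and $o(\beta)$, hence nonincreasing. Moreover,
$$
g(\beta)\le|G|\,b(\beta),\qquad \log\big(z(\beta)^{|G|}/\lambda(\beta)\big)\le|G|\,b(\beta).\tag{3.4}
$$

From (3.2)–(3.4) we obtain $\gamma_L(\beta)\le Lg_L(\beta)+2|G|b(\beta)$. In view of (2.2), *the third law follows once we show that*
$$
s:=\lim_{\beta\to\infty}\bar g(\beta)=0,\qquad\text{where}\quad \bar g(\beta):=\limsup_{L\to\infty}g_L(\beta)/|G|.\tag{3.5}
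$$

### 3.3. Euclidean Gibbs measures

Let $\mu=\mu_{L,\beta}$ be the law of the stationary reversible Markov chain $(X_k)_{k\in\mathbb Z}$ in which $(X_0,\dots,X_n)$ has distribution
$$
\lambda^{-n}\,\Psi(\omega_0)\,T(\omega_0,\omega_1)\cdots T(\omega_{n-1},\omega_n)\,\Psi(\omega_n)\prod_{k=0}^n m_\beta(d\omega_k).\tag{3.6}
$$
Thus $X_k$ consists of the loops in layer $k$. The measure $\mu$ is invariant under lattice translations, rotations of the time circle, and the reflection $k\mapsto-k$. Unless stated otherwise, expectations $\mathbb E$ and informations refer to $\mu$.

A *window* is a set $D=A\times(t_1,t_2)$, where $A$ is a finite set of sites and $0<t_2-t_1<\beta$. We use the following notation:

- $\mathcal O_D$ is the $\sigma$-algebra generated by the configuration outside $D$;
- $B_D$ is the product over $A$ of the $p_t$-bridges joining the values at $t_1$ and $t_2$;
- $U_D$ is the sum of $\int_{t_1}^{t_2}W\,dt$ over all bonds meeting $A$.

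Then $\mu$ satisfies the Dobrushin–Lanford–Ruelle (DLR) equations
$$
\mu(\,\cdot\,|\mathcal O_D)=Z_D^{-1}e^{-U_D}B_D,\qquad Z_D=B_D(e^{-U_D})\in(0,1].\tag{3.7}
$$

We write $\sigma_{[1,n]}(t)$ for the configuration at time $t$ in the layers $1,\dots,n$, which we call *the slab*. The symbols $\sigma_{\ge1}(t)$ and $\sigma_{>n}(t)$ have the analogous meaning.

## 4. A priori estimates

Let $B$ be an event depending on $X_1,\dots,X_n$. Divide the closed cylinder with $K=2k(n+1)$ layers into $2k$ slabs of $n$ layers, separated by single layers. Let $Z_k(B)$ be the Feynman–Kac integral for $\operatorname{Tr}e^{-\beta H_K^{\rm c}}$, restricted to configurations in which $B$ and its mirror image occur in alternate slabs.

**Lemma 4.1** (Reflection Bound). *We have*
$$
\mu(B)\le\|\mu(B|X_0)\|_{L^2(\mu)}\le\lambda^{-(n+1)}\liminf_{k\to\infty}Z_k(B)^{1/(2k)}.
$$

**Proof:** Define the kernel
$$
T_B(\omega,\omega')=\int\mathbf 1_B\,T(\omega,\omega_1)\cdots T(\omega_n,\omega')\prod_{i=1}^nm_\beta(d\omega_i).
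$$
By (3.6), $\mu(B|X_0)=\lambda^{-(n+1)}T_B\Psi/\Psi$, and $X_0$ has law $\Psi^2m_\beta$. So the norm in question is at most $\lambda^{-(n+1)}\|T_B\|$. Finally, $\|T_B\|^{2k}\le\operatorname{Tr}(T_BT_B^*)^k=Z_k(B)$. ∎

**Lemma 4.2** (Local Entropy Bound). *Fix $n,r,c$ and a finite set $A$ of sites within $n$ consecutive layers. Let $\beta>r+2$. Let $Q$ be a probability measure on the loops in these layers, invariant under even translations, with $\mathsf D(Q|\mu)\le c|G|$. Then, for every time interval $I$ of length $r$,*
$$
\mathsf D\big(Q|_{A\times I}\,\big|\,P|_{A\times I}\big)\le C,
$$
*with $C$ independent of $L$, $\beta$ and $Q$.*

**Proof:** Let $B$ depend only on the slab during the time interval $[0,r]$. In $Z_k(B)$, delete all interactions during $[-1,r+1]$. Since $W\ge0$, this increases the integral. Bound the free kernels on $[-1,0]$ and $[r,r+1]$ by $C_1$. This gives
$$
Z_k(B)\le C_1^{2K|G|}P(B)^{2k}\,\langle1,e^{-(\beta-r-2)H_K^{\rm c}}1\rangle\le C_1^{2K|G|}P(B)^{2k}e^{-(\beta-r-2)E_K^{\rm c}}.
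$$
By Lemma 4.1, (3.3) and $\lambda\ge e^{-\beta e_0}$,
$$
\mu(B)\le\big(C_1^2e^{(r+2)dw}\big)^{(n+1)|G|}P(B).
$$

Consequently, the restriction of $Q$ to the $n$ layers and the interval $I$ has relative entropy $O(|G|)$ with respect to $P$. There are at least $c_A|G|$ disjoint even translates of $A$, for some $c_A>0$. Superadditivity of relative entropy with respect to a product measure finishes the proof. ∎

Next we reduce the spins to finitely many values. Given a partition of $S$ into cells labelled $1,\dots,\ell$, let $a_x(t)$ be the label of the spin at site $x$ and time $t$. Let $a(t)$ be the family of these labels over the slab.

**Lemma 4.3** (Finite Partitions). *For every $\eta>0$ there are a finite partition of $S$ into cells of positive $\nu$-measure and a constant $c$ such that, for all $n$, $L$ and $\beta>4$,*
$$
\mathsf I\big(\sigma_{[1,n]}(0);\mathcal O\,\big|\,a(0)\big)\le\eta n|G|,\tag{4.1}
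$$
$$
\mathbb E\big[-\log\mu(a(0)=\alpha\,|\,X_0)\big]\le cn|G|\quad\text{for every label configuration }\alpha.\tag{4.2}
$$
*Here $\mathcal O$ is the $\sigma$-algebra outside the window $\mathrm{slab}\times(-1,1)$. In the monotone models the cells can be taken to be intervals.*

**Proof:** For $0<\varepsilon\le1$ consider the window $D=\mathrm{slab}\times(-\varepsilon,\varepsilon)$. For each of the at most $2dn|G|$ bonds $f$ meeting the slab, put
$$
\varphi_f=B_D\Big(\int_{-\varepsilon}^\varepsilon W_f\,dt\Big),
$$
where $W_f$ is the interaction along $f$.

The function $\varphi_f$ depends only on the paths at the two ends of $f$ during $[-1,1]$. Under $P$ it is a conditional expectation of $\int_{-\varepsilon}^\varepsilon W_f\,dt$. Jensen's inequality therefore gives
$$
P\big(e^{\theta\varphi_f/(2\varepsilon)}\big)\le\int e^{\theta W}d\nu^{\otimes2}.
$$
By (3.1) and Lemma 4.2 with $Q=\mu$,
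$$
\mathbb E\varphi_f\le C\varepsilon,\tag{4.3}
$$
with $C$ depending only on the model.

**(i)** We prove (4.1). Let $q$ be the conditional law of $\sigma_{[1,n]}(0)$ given $\mathcal O_D$. Let $q^0$ be its law under $B_D$. By (3.7) and Jensen's inequality,
$$
\mathsf D(q|q^0)\le-\log Z_D\le\sum_f\varphi_f .
$$

The measure $q^0$ is a product. Its factor at $x$ has a $\nu$-density proportional to
$$
v_x(u)=p_\varepsilon(\omega_x(-\varepsilon),u)\,p_\varepsilon(u,\omega_x(\varepsilon)).
$$
Let $\bar v_x(u)$ be the $\nu$-average of $v_x$ over the cell containing $u$. Put $\chi_x=\log(v_x/\bar v_x)$, evaluated at $\omega_x(0)$. Writing $a=a(0)$ and using $\mathcal O\subset\mathcal O_D$, we get
$$
\begin{aligned}
\mathsf I\big(\sigma_{[1,n]}(0);\mathcal O\,|\,a\big)
&\le\mathbb E\,\mathsf D\big(q(\cdot|a)\,\big|\,\nu^{\otimes n|G|}(\cdot|a)\big)\\
&=\mathbb E\,\mathsf D\big(q(\cdot|a)\,\big|\,q^0(\cdot|a)\big)+\sum_x\mathbb E\chi_x\\
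&\le2dC\varepsilon\, n|G|+\sum_x\mathbb E\chi_x .
\end{aligned}
$$

Fix $\varepsilon$ with $2dC\varepsilon\le\eta/2$. Take an increasing sequence of finite partitions that generates the Borel $\sigma$-algebra, using intervals in the monotone case. We have $|\chi_x|\le2\log(C_\varepsilon/c_\varepsilon)$, and $\chi_x\to0$ $P$-a.s. by martingale convergence.

By Lemma 4.2, the densities of $\mu|_{\{x\}\times[-1,1]}$ with respect to $P$ are uniformly integrable. Thus $\mathbb E|\chi_x|\to0$ uniformly in $L$ and $\beta$. A sufficiently fine partition therefore satisfies (4.1). Null cells can be merged with other cells.

**(ii)** We prove (4.2). Take $\varepsilon=1$. By (A1), each bridge is in any given cell at time $0$ with probability at least some $c_0>0$. Since $Z_D\le1$, Jensen's inequality under $B_D(\,\cdot\,|a(0)=\alpha)$ gives
$$
-\log\mu(a(0)=\alpha\,|\,\mathcal O)\le n|G|\log(1/c_0)+c_0^{-2}\sum_f\varphi_f .
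$$
The variable $X_0$ is $\mathcal O$-measurable. Another application of Jensen's inequality and (4.3) yield (4.2). ∎

## 5. Information inequalities and their application

### 5.1. Three inequalities

Put $R_n:=\mathsf I(\sigma_{[1,n]}(0);X_0)$. This is the information that the entire history of layer $0$ carries about the slab at one time.

**Lemma 5.1** (Information Held by a Layer). *For $0<\tau\le\beta$,*
$$
R_n\le2(n+1)\big(g(\tau)-g(\beta)\big)+4|G|\,b(\tau).
$$

**Proof:** Let $\pi$ be the distribution of the spin configuration in the Gibbs state of $H_n^{\rm o}$ at inverse temperature $\tau$. Let $B$ be an event depending on $\sigma_{[1,n]}(0)$.

Then $Z_k(B)=\operatorname{Tr}(\Pi e^{-\beta H_K^{\rm c}})$, where $\Pi$ is multiplication by the indicator of the alternating constraints. By the spectral theorem,
$$
Z_k(B)\le e^{-(\beta-\tau)E_K^{\rm c}}\operatorname{Tr}\big(\Pi e^{-\tau H_K^{\rm c}}\big).
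$$
In the Feynman–Kac integral for the last trace, delete the bonds meeting the separating layers. By (3.2), that trace is then at most
$$
\big[z(\tau)^{2|G|}\lambda(\tau)^{n-1}\pi(B)\big]^{2k}.
$$
Lemma 4.1, (3.3) and (3.4) now give
$$
\|\mu(B|X_0)\|_{L^2(\mu)}\le e^M\pi(B),\qquad M:=(n+1)\big(g(\tau)-g(\beta)\big)+2|G|b(\tau).
$$

Take a finite partition $\{B_i\}$ of the configurations of the slab, and discard its $\pi$-null cells. Its mutual information with $X_0$ is at most
$$
\mathbb E\sum_i\mu(B_i|X_0)\log\frac{\mu(B_i|X_0)}{\pi(B_i)}
\le\log\sum_i\frac{\mathbb E\,\mu(B_i|X_0)^2}{\pi(B_i)}\le2M .
$$
Taking the supremum over partitions proves the lemma. ∎

**Lemma 5.2** (Information Shared by Two Times). *For $0<t<\beta$,*
$$
n\,g(\beta)\le\mathsf I\big(\sigma_{[1,n]}(t);\,X_0,\sigma_{\ge1}(0)\big).
$$

**Proof:** Let $k_t$ be the kernel of $e^{-tH_K^{\rm o}}$. By (3.6), the joint density $f$ of $\sigma_{[1,K]}(0)$ and $\sigma_{[1,K]}(t)$ satisfies
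$$
f\le\|\Psi\|_\infty^2\,\lambda^{-(K-1)}\,k_t\,k_{\beta-t}.
$$
Both marginals have the same density $\rho$. By the Cauchy–Schwarz inequality,
$$
\begin{aligned}
\Big(\iint\sqrt{f\cdot(\rho\otimes\rho)}\Big)^2
&\le\|\Psi\|_\infty^2\lambda^{-(K-1)}\big\langle\sqrt\rho,e^{-tH_K^{\rm o}}\sqrt\rho\big\rangle\big\langle\sqrt\rho,e^{-(\beta-t)H_K^{\rm o}}\sqrt\rho\big\rangle\\
&\le\|\Psi\|_\infty^2\lambda^{-(K-1)}e^{-\beta E_K^{\rm o}}.
\end{aligned}
$$
By Jensen's inequality, the mutual information is at least minus the logarithm of the left-hand side. With $L$ and $\beta$ fixed, (3.3) gives
$$
\liminf_{K\to\infty}K^{-1}\,\mathsf I\big(\sigma_{[1,K]}(t);\sigma_{[1,K]}(0)\big)\ge g(\beta).\tag{5.1}
$$

Take $K=jn$ and split $\sigma_{[1,K]}(t)$ into $j$ consecutive slabs. By the chain rule and stationarity,
$$
\mathsf I\big(\sigma_{[1,K]}(t);\sigma_{[1,K]}(0)\big)\le j\,\mathsf I\big(\sigma_{[1,n]}(t);(X_k)_{k\le0},\sigma_{\ge1}(0)\big).
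$$
The Markov property allows us to drop the layers $k<0$. Letting $j\to\infty$ and using (5.1) completes the proof. ∎

The next lemma shows that little of this information lies beyond the slab.

**Lemma 5.3** (Localization). *We have*
$$
\mathsf I\big(X_1,\dots,X_n;\,\sigma_{>n}(0)\,\big|\,X_0,\sigma_{[1,n]}(0)\big)\le R_n .
$$

**Proof:** We omit the time argument $0$. The quantity $R_\infty:=\mathsf I(X_0;\sigma_{\ge1})$ is finite, since Jensen's inequality gives
$$
R_\infty\le\mathsf I(X_0;X_1)\le\log(\lambda^{-2}\operatorname{Tr}T^2).
$$
By the chain rule, the left-hand side in the lemma equals
$$
\mathsf I(X_0,\dots,X_n;\sigma_{>n})-\mathsf I(X_0,\sigma_{[1,n]};\sigma_{>n}).
$$
The first term is $R_\infty$, by the Markov property and stationarity. The second is at least $\mathsf I(X_0;\sigma_{>n}\,|\,\sigma_{[1,n]})=R_\infty-R_n$. ∎

**Proposition 5.4.** *Choose the partition of Lemma 4.3 for a given $\eta>0$. For $\beta>4$ and $1\le t\le\beta-1$,*
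$$
n\,g(\beta)\le2R_n+2\eta n|G|+\mathsf I\big(a(t);a(0)\,\big|\,X_0\big).
$$

**Proof:** Expand the information in Lemma 5.2 by revealing first $X_0$, then $\sigma_{[1,n]}(0)$, and then $\sigma_{>n}(0)$. The first term equals $R_n$ by invariance under time rotations. The third is at most $R_n$ by Lemma 5.3. Hence
$$
n\,g(\beta)\le2R_n+\mathsf I\big(\sigma_{[1,n]}(t);\sigma_{[1,n]}(0)\,\big|\,X_0\big).
$$

Replacing $\sigma_{[1,n]}(0)$ by $a(0)$ lowers the last term by
$$
\mathsf I\big(\sigma_{[1,n]}(t);\sigma_{[1,n]}(0)\,\big|\,X_0,a(0)\big)\le\mathsf I\big(\sigma_{[1,n]}(0);\mathcal O\,\big|\,a(0)\big)\le\eta n|G|.
$$
Here we used that $X_0$ and $\sigma_{[1,n]}(t)$ are $\mathcal O$-measurable. The same argument, with the two times exchanged, replaces $\sigma_{[1,n]}(t)$ by $a(t)$. ∎

### 5.2. Proof of Main Theorems I–III under Hypothesis (H)

In this subsection we assume the following statement. It is proved in Section 7 for all monotone models, and for all three models when $d=1$.

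**(H)** *Fix $n$ and a partition provided by Lemma 4.3. Along every sequence with $L\to\infty$ and $\beta\to\infty$,*
$$
\frac1{\beta|G|}\int_0^\beta\mathsf I\big(a(t);a(0)\,\big|\,X_0\big)\,dt\longrightarrow0 .
$$

**Proof of Main Theorems I–III:** Recall $s$ and $\bar g$ from (3.5). Since $\bar g(j)\ge s$, we can choose $L_j\to\infty$ with $g_{L_j}(j)/|G|\ge s-1/j$.

Fix $n$, $\tau$ and $\eta$. Apply Proposition 5.4 and Lemma 5.1 with $(L,\beta)=(L_j,j)$. Average over $t\in[1,\beta-1]$, divide by $|G|$, and let $j\to\infty$. By **(H)**,
$$
ns\le4(n+1)\big(\bar g(\tau)-s\big)+8b(\tau)+2\eta n .
$$
Dividing by $n$ and letting $n\to\infty$ gives
$$
s\le4\big(\bar g(\tau)-s\big)+2\eta .
$$
Now let $\tau\to\infty$ and $\eta\to0$. We obtain $s=0$, which is (3.5). ∎

**Proof of the Corollary:** (i) By the Gibbs variational principle, the entropy of $\rho_L$ is at most
$$
\gamma_L(\beta)+\beta\,(\operatorname{Tr}\rho_LH_L-E_L).
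$$
Divide by $L^d$, let $L\to\infty$, and then let $\beta\to\infty$.

(ii) Let $\rho_L$ be the tensor product of the restrictions of the ground state to the box and to its complement. Its entropy is twice the entanglement entropy. Its energy differs from $E_L$ only through the $O(L^{d-1})$ bonds that cross the boundary.

Each such bond contributes a bounded amount. This is clear if $W$ is bounded. In Model I we use $W\le2J(|q|^2+|q'|^2)$ and the form bound $|q|^2\le C(1+h)$; by translation invariance, the ground-state expectation of $h_x$ is at most $E_L/L^d\le dw$. Thus (i) applies to any sequence of boxes. ∎

# Part II: Uniqueness and conditional mixing

## 6. Continuation from a half-space

### 6.1. An injectivity lemma

Fix a finite set $A$ and an interval $I=[t_1,t_2)$. Let $\mathcal Y$ be the standard Borel space of restrictions to $I$ of right-continuous $S^A$-valued paths with left limits. Put
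$$
W_I(\omega,y)=\sum_{x\in A}\int_IW(\omega_x(t),y_x(t))\,dt .
$$
Let $B$ be a product over $A$ of bridges on $[t_1,t_2]$, with arbitrary fixed end points.

**Lemma 6.1.** *Let $M_1,M_2$ be $\sigma$-finite measures on $\mathcal Y$, and set*
$$
\Phi_i(\omega)=\int e^{-W_I(\omega,y)}M_i(dy).
$$
*If $\Phi_1=\Phi_2<\infty$ $B$-almost everywhere, then $M_1=M_2$.*

**Proof:** We use the fact that a countable family of Borel functions separating the points of $\mathcal Y$ generates its $\sigma$-algebra.

**(i) Model I.** Choose smooth functions $\phi_1,\phi_2,\dots$, compactly supported in $(t_1,t_2)$, whose span is dense in $L^2(I;\mathbb R^{N|A|})$. The measure $B$ is equivalent to a Brownian bridge measure. By the Cameron–Martin theorem, it is quasi-invariant under shifts in this span.

By Fubini's theorem we can therefore fix a path $\omega$ at which $\Phi_1=\Phi_2<\infty$, and such that the same holds at $\omega+\sum_{k\le m}\vartheta_k\phi_k$ for every $m$ and almost every $\vartheta\in\mathbb R^m$.

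The measures $\widetilde M_i=e^{-W_I(\omega,\cdot)}M_i$ are finite, and
$$
\Phi_i(\omega+\phi)=e^{-J\|\phi\|^2-2J\langle\phi,\omega\rangle}\int e^{2J\langle\phi,y\rangle}\,\widetilde M_i(dy).
$$
Thus the Laplace transforms of $(\langle\phi_k,y\rangle)_{k\le m}$ under $\widetilde M_1$ and $\widetilde M_2$ are finite and equal almost everywhere. By convexity and continuity, they are finite and equal everywhere. The functions $\langle\phi_k,\cdot\rangle$ separate the points of $\mathcal Y$. Hence $\widetilde M_1=\widetilde M_2$, and so $M_1=M_2$.

**(ii) Models II and III.** Here $W$ is bounded. So the $M_i$ are finite, and the $\Phi_i$ are continuous with respect to convergence of paths in Lebesgue measure on $I$.

In this topology, every step function belongs to the support of $B$. For Model III this follows from irreducibility. For Model II it follows from the connectedness of $S$ and the full support of the Brownian bridge among continuous paths with given end points. Hence $\Phi_1=\Phi_2$ on all step functions.

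Fix $o\in S^A$. For $u\in S^A$ and an interval $I'\subset I$, put
$$
l_{u,I'}(y)=\sum_{x\in A}\int_{I'}\big[W(u_x,y_x(t))-W(o_x,y_x(t))\big]\,dt .
$$
Take finitely many pairs $(u_k,I_k)$ and numbers $\vartheta_k\ge0$ with $\sum_k\vartheta_k\le1$. By rapid switching, we can construct step functions $\omega^{(j)}$ that spend a fraction $\vartheta_k$ of the time in $I_k$ at $u_k$, and the remaining time at $o$. They satisfy
$$
W_I(\omega^{(j)},y)\longrightarrow W_I(o,y)+\sum_k\vartheta_k\,l_{u_k,I_k}(y)\qquad\text{for every }y .
$$

Consider the bounded vector $(l_{u_k,I_k})_k$ under the two measures $e^{-W_I(o,\cdot)}M_i$. By dominated convergence, its Laplace transforms agree on a simplex with nonempty interior. Its distributions therefore agree.

Finally, let $u$ range over a countable dense set and $I'$ over intervals with rational end points. By (N) and right-continuity, the functions $l_{u,I'}$ separate the points of $\mathcal Y$. Thus $M_1=M_2$. ∎

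### 6.2. Uniqueness of continuation

In the next statement the time axis is $\mathbb R$, and the layers are copies of $\mathbb Z^{d-1}$.

**Proposition 6.2.** *Let $Q_1,Q_2$ be probability measures on the paths in the layers $-n,\dots,n$. Suppose that both satisfy* (3.7) *for every window contained in one of the layers $0,\dots,n-1$. If they agree on the layers $-n,\dots,0$, then $Q_1=Q_2$.*

**Proof:** Suppose that they agree on the layers $-n,\dots,k$, where $0\le k<n$. Take a window $D=A\times(t_1,t_2)$ in layer $k$, and introduce three variables:

- $\omega$, the configuration in $D$;
- $\zeta$, the rest of the configuration in the layers $-n,\dots,k$;
- $y$, the configuration during $I=[t_1,t_2)$ at the neighbours of $A$ in layer $k+1$.

Then $U_D=U'(\omega,\zeta)+W_I(\omega,y)$ with $U'$ finite, and $B_D$ depends only on $\zeta$.

Let $m_i(dy|\zeta)$ be the conditional law of $y$ given $\zeta$ under $Q_i$. By (3.7), the conditional law of $\omega$ given $\zeta$ has the $B_D$-density
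$$
e^{-U'(\omega,\zeta)}\int e^{-W_I(\omega,y)}\,\frac{m_i(dy|\zeta)}{Z_D(\zeta,y)} .
$$
By assumption, these two densities agree for almost every $\zeta$. Lemma 6.1 gives $m_1(\cdot|\zeta)=m_2(\cdot|\zeta)$. By (3.7) again, the joint laws of $(\zeta,y,\omega)$ agree.

Letting $A$ and $I$ increase, we find that $Q_1$ and $Q_2$ agree on the layers $-n,\dots,k+1$. Induction on $k$ completes the proof. ∎

### 6.3. Stability under changes of bounded entropy cost

For a measure $Q$ on loops, let $\bar Q$ be its average over rotations of the time circle. A function is *local* if it depends on finitely many sites and a bounded time interval.

**Proposition 6.3.** *Let $L_j,\beta_j\to\infty$ and $\mu_j=\mu_{L_j,\beta_j}$. Let $Q_j$ be probability measures on the loops in the layers $-n,\dots,n$ such that*

(a) *$Q_j$ is invariant under even translations;*

(b) *$\mathsf D(Q_j|\mu_j)\le c|G|$, with $c$ independent of $j$;*

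(c) *$Q_j$ and $\mu_j$ agree on the layers $-n,\dots,0$.*

*Then $\bar Q_j(F)-\mu_j(F)\to0$ for every bounded measurable local function $F$ of the layers $-n,\dots,n$.*

**Proof:** The measures $\bar Q_j$ also satisfy (a)–(c). By Lemma 4.2, the local densities of $\bar Q_j$ and $\mu_j$ with respect to $P$ are uniformly integrable.

Apply the Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem. Every subsequence then has a further subsequence along which $\bar Q_j\to Q_\infty$ and $\mu_j\to\mu_\infty$ on all bounded measurable local functions. It suffices to show that $Q_\infty=\mu_\infty$.

Let $D$ be a window in one of the layers $0,\dots,n-1$, and let $F$ be bounded and local. The function
$$
F':=F-Z_D^{-1}B_D(Fe^{-U_D})
$$
is bounded and local, and $\mu_j(F')=0$. Hence $\mu_\infty$ satisfies (3.7).

To treat $Q_\infty$, choose a space-time box containing the closure of $D$, its neighbouring sites and the region on which $F$ depends. For large $j$, even translations and time rotations produce $k\ge c'\beta_j|G|$ disjoint copies of this box, where $c'>0$ is fixed. Let $F'_1,\dots,F'_k$ be the corresponding copies of $F'$.

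Under $\mu_j$, condition on everything outside the $k$ copies of $D$. The $F'_i$ are then independent and centred. Hoeffding's lemma gives
$$
\log\mu_j\Big(\exp\Big\{\vartheta\sum_iF_i'\Big\}\Big)\le\tfrac12k\vartheta^2\|F'\|_\infty^2,\qquad\vartheta\in\mathbb R .
$$
Apply (3.1) to $\bar Q_j$, use its invariance, and optimize over $\vartheta$. We obtain
$$
|\bar Q_j(F')|\le\|F'\|_\infty\sqrt{2c|G|/k}\le\|F'\|_\infty\sqrt{2c/(c'\beta_j)}\longrightarrow0 .
$$

So $Q_\infty$ also satisfies (3.7). By (c) and Proposition 6.2, $Q_\infty=\mu_\infty$. ∎

## 7. Verification of Hypothesis (H)

Throughout this section, $n$ and the partition into $\ell$ cells are fixed. Limits are taken along a sequence with $L,\beta\to\infty$.

### 7.1. Monotone models in any dimension

**Theorem 7.1.** *Hypothesis* **(H)** *holds in every dimension for Model I with $N=1$, and for every monotone Model III satisfying* (N).

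**Proof:** If the quantities (2.3) are nonnegative, reverse the order of $S$ at every site with odd coordinate sum. This is consistent because $L$ is even. At each site, number the cells increasingly in the order used there.

For every $\delta>0$, each bond factor $e^{-\delta W}$ now satisfies the lattice condition
$$
f(u)f(v)\le f(u\wedge v)f(u\vee v).\tag{7.1}
$$
So does each kernel $p_t$, by (A3).

**Step 1: Ordering of the conditional laws.** Fix $X_0$ and $t\in(0,\beta)$. Consider the layers $1,\dots,K$, coupled to $X_0$ on the left and free on the right. Replace every time integral of $W$ by a Riemann sum on a grid containing $0$ and $t$.

The joint density of the values on the grid is a product of factors satisfying (7.1), so it satisfies (7.1) itself. The four functions theorem [KR80] implies that (7.1) is preserved by taking marginals and by grouping values into intervals. Hence the probability function of $(a(0),a(t))$ satisfies (7.1).

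Now refine the grid, using bounded convergence. Then let $K\to\infty$, using $\lambda^{-K}T^K1\to\langle\Psi,1\rangle\Psi$ in $L^2(m_\beta)$. It follows that the conditional probability function of $(a(0),a(t))$ given $X_0$ under $\mu$ satisfies (7.1).

Let $\pi_\alpha$ be the law of $a(t)$ given $X_0$ and $a(0)=\alpha$. It is well defined by (4.2). For $\alpha\le\alpha'$ we obtain
$$
\pi_\alpha(u)\,\pi_{\alpha'}(v)\le\pi_\alpha(u\wedge v)\,\pi_{\alpha'}(u\vee v).
$$
By Holley's theorem [Ho74], this inequality yields a coupling of $\pi_\alpha$ and $\pi_{\alpha'}$ supported on $\{u\le v\}$.

**Step 2: The two extreme conditions.** Let $\alpha^+$ and $\alpha^-$ be the largest and the smallest label configurations. On the layers $-n,\dots,n$ define
$$
dQ^\pm=\frac{\mathbf 1\{a(0)=\alpha^\pm\}}{\mu(a(0)=\alpha^\pm\,|\,X_0)}\,d\mu .
$$
These measures satisfy the three conditions of Proposition 6.3. Condition (a) is clear, (b) is (4.2), and (c) follows from the Markov property at layer $0$.

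Put
$$
\delta_x(t)=Q^+(a_x(t))-Q^-(a_x(t)),
$$
which is nonnegative by Step 1. Let $\bar\delta$ be its average over the sites of the slab and over $t$. Up to even translations, the slab has only $2^{d-1}n$ sites. Proposition 6.3, applied to $Q^+$ and $Q^-$, therefore gives
$$
\bar\delta\longrightarrow0.\tag{7.2}
$$

**Step 3: From coupling to information.** Given $X_0$ and $a(0)$, couple $a(t)$ with a configuration $a^+\ge a(t)$ of law $\pi_{\alpha^+}$. This law does not depend on $a(0)$, so
$$
\mathsf I(a^+;a(0)\,|\,X_0)=0 .
$$
The labels are integers, and $\pi_{a(0)}$ dominates $\pi_{\alpha^-}$. Hence
$$
\operatorname{Prob}\big(a_x(t)\ne a_x^+\big)\le\mathbb E\big(a_x^+-a_x(t)\big)\le\delta_x(t).
$$

Fano's inequality now yields
$$
\mathsf I\big(a(t);a(0)\,|\,X_0\big)\le\mathsf H\big(a(t)\,|\,a^+\big)\le\sum_x\mathsf H\big(a_x(t)\,|\,a_x^+\big)\le(2+\log\ell)\sum_x\sqrt{\delta_x(t)} .
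$$
The expression in **(H)** is therefore at most $n(2+\log\ell)\sqrt{\bar\delta}$. It tends to zero by (7.2). ∎

### 7.2. General chains

**Theorem 7.2.** *For $d=1$, Hypothesis* **(H)** *holds for Model I, and for Models II and III under* (N).

**Proof:** Here $|G|=1$. Sample $X_0$ and $\alpha=a(0)$ from $\mu$. Given these, sample two independent copies $Y,Y'$ from the conditional law of $(X_1,\dots,X_n)$. Place $Y$ on the sites $1,\dots,n$ and $Y'$ on the sites $-1,\dots,-n$. Call the resulting law $Q$.

By reflection invariance, $Q$ and $\mu$ agree on the sites $-n,\dots,0$. Under $\mu$ the two sides are independent given $X_0$, so
$$
\mathsf D(Q|\mu)=\mathsf I_Q(Y;Y'\,|\,X_0)\le\mathsf H(\alpha)\le n\log\ell .
$$
Thus Proposition 6.3 applies.

For a label configuration $u$, let $F_t=\mathbf 1\{a(t)=u\}$, and let $F_t^*$ be its mirror image. By construction,
$$
\mathbb E\big[\mu(F_t\,|\,X_0,\alpha)-\mu(F_t\,|\,X_0)\big]^2=Q(F_tF_t^*)-\mu(F_tF_t^*).
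$$
The time average of the right-hand side is $\bar Q(F_0F_0^*)-\mu(F_0F_0^*)$, which tends to zero.

There are only $\ell^n$ values of $u$. So the conditional laws of $a(t)$ given $(X_0,\alpha)$ and given $X_0$ approach each other in mean square, on average over $t$.

Finally, $\mathsf I(a(t);\alpha\,|\,X_0)$ is the expected difference of the entropies of these two laws. Entropy is bounded and uniformly continuous on a finite-dimensional simplex, so **(H)** follows. ∎

Theorem 7.1 completes the proofs of Main Theorems I and III (ii). Theorem 7.2 completes the proofs of Main Theorems II and III (i).

## References

[AH-K75] S. Albeverio, R. Høegh-Krohn, Homogeneous random fields and statistical mechanics, *J. Funct. Anal.* 19 (1975), 242–272.

[AKKR09] S. Albeverio, Yu. Kondratiev, Yu. Kozitsky, M. Röckner, *The Statistical Mechanics of Quantum Lattice Systems: A Path Integral Approach*, EMS, 2009.

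[AKPR06] S. Albeverio, Yu. Kondratiev, T. Pasurek, M. Röckner, Existence and a priori estimates for Euclidean Gibbs states, *Trans. Moscow Math. Soc.* 67 (2006), 1–85.

[AL81] M. Aizenman, E. H. Lieb, The third law of thermodynamics and the degeneracy of the ground state for lattice systems, *J. Stat. Phys.* 24 (1981), 279–297.

[AW24] M. Aizenman, S. Warzel, Entanglement entropy bounds for pure states of rapid decorrelation, arXiv:2406.10194.

[BKU96] C. Borgs, R. Kotecký, D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, *Comm. Math. Phys.* 181 (1996), 409–446.

[DFF96] N. Datta, R. Fernández, J. Fröhlich, Low-temperature phase diagrams of quantum lattice systems. I, *J. Stat. Phys.* 84 (1996), 455–534.

[DS84] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984), 335–395.

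[FILS78] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity. I, *Comm. Math. Phys.* 62 (1978), 1–34.

[GA26] S. J. Garratt, D. A. Abanin, Quantum matter is weakly entangled at low energies, arXiv:2604.14143.

[Gr65] R. B. Griffiths, Microcanonical ensemble in quantum statistical mechanics, *J. Math. Phys.* 6 (1965), 1447–1461.

[Ha07] M. B. Hastings, An area law for one-dimensional quantum systems, *J. Stat. Mech.* (2007), P08024.

[Ho74] R. Holley, Remarks on the FKG inequalities, *Comm. Math. Phys.* 36 (1974), 227–231.

[KM59] S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959), 1141–1164.

[KR80] S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities. I, *J. Multivariate Anal.* 10 (1980), 467–498.

[Le72] A. J. Leggett, On the minimum entropy of a large system at low temperatures, *Ann. Phys.* 72 (1972), 80–106.

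[LR69] O. E. Lanford, D. Ruelle, Observables at infinity and states with short range correlations in statistical mechanics, *Comm. Math. Phys.* 13 (1969), 194–215.

[MS01] R. Moessner, S. L. Sondhi, Ising models of quantum frustration, *Phys. Rev. B* 63 (2001), 224401.

[MVZ00] R. A. Minlos, A. Verbeure, V. A. Zagrebnov, A quantum crystal model in the light-mass limit: Gibbs states, *Rev. Math. Phys.* 12 (2000), 981–1032.

[Pf70] P. Pfeuty, The one-dimensional Ising model with a transverse field, *Ann. Phys.* 57 (1970), 79–90.

[Ra89] C. Radin, Ordering in lattice gases at low temperature, *J. Phys. A* 22 (1989), 317–319.

[WA09] W. F. Wreszinski, E. Abdalla, A precise formulation of the third law of thermodynamics, *J. Stat. Phys.* 134 (2009), 781–792.
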